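\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}\newcommand{\Z}{{\bf Z}}\newcommand{\N}{{\bf N}}
\newcommand{\C}{{\bf C}}\newcommand{\T}{{\bf T}}\newcommand{\Dk}{{\bf D}}
\newcommand{\K}{{\mathcal K}}\newcommand{\B}{{\mathcal B}}
\newcommand{\Hil}{{\mathcal H}}\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}\newcommand{\U}{{\mathcal U}}
\newcommand{\M}{{\mathcal M}}\newcommand{\calR}{{\mathcal R}}
\newcommand{\Ad}{{\rm Ad}\,}\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\id}{{\rm id}}\newcommand{\Tr}{{\rm Tr}}\newcommand{\tr}{{\rm tr}}
\newcommand{\Ped}{{\rm Ped}}\newcommand{\dist}{{\rm dist}}
\newcommand{\df}{{\rm def}}\newcommand{\eps}{\varepsilon}
\newcommand{\hal}{\hat{\alpha}}
\newcommand{\cstar}{C$^*$-algebra}\newcommand{\cstars}{C$^*$-algebras}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
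\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newenvironment{pf}{{\it Proof.}}{\hfill$\square$\vspace{3mm}}
\newenvironment{pff}[1]{{\it Proof of #1.}}{\hfill$\square$\vspace{3mm}}

\title{Quasi-diagonal flows and KMS weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the quasi-diagonal flows on a separable nuclear \cstar\ whose invariant ideals satisfy the UCT, in terms of KMS weights and K-theory. If the algebra is simple and unital, a flow is quasi-diagonal exactly when it has KMS states at all inverse temperatures. If it is commutative, the criterion is that every non-empty open set swept out by a compact set contains a fixed point. Without the UCT we reduce quasi-diagonality of the flow to the existence of KMS weights and quasi-diagonality of a single \cstar.
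\medskip

MSC(2020) 46L55, 46L80
\end{abstract}

\section{Introduction}

Quasi-diagonal flows were introduced by Kishimoto and Robinson \cite{KR}. Their characterization \cite[Theorem 1.5]{KR}, which extends that of Voiculescu \cite{V91}, can serve here as the definition. A flow $\alpha$ on a separable \cstar\ $A$ is quasi-diagonal if and only if there are flows $\alpha^{(n)}$ on matrix algebras $M_{k_n}$ and contractive completely positive (CP) maps $\phi_n\colon A\to M_{k_n}$ such that
\begin{equation}\label{qd}
\begin{gathered}
\|\phi_n(xy)-\phi_n(x)\phi_n(y)\|\to0,\qquad \|\phi_n(x)\|\to\|x\|,\\
\sup_{|t|\leq1}\|\alpha^{(n)}_t\phi_n-\phi_n\alpha_t\|\to0
\end{gathered}
\end{equation}
for $x,y\in A$. Kishimoto \cite{K12} proved later that this is equivalent to pseudo-diagonality and, for nuclear $A$, to $\alpha$ being an MF flow or an NF flow. All these conditions ask for matrix approximations of some kind. Our purpose is to decide when such approximations exist.

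A quasi-diagonal flow on a unital \cstar\ has KMS states at all inverse temperatures \cite[Proposition 2.8]{KR}. The converse fails for translation on $\R\cup\{\infty\}$ \cite[Example 2.10]{KR}. For simple \cstars\ the converse is left open in \cite[Section 2]{K14}. We shall see that in general one has to look for KMS weights on certain ideals, and that K-theory intervenes at inverse temperature zero.

Traces and KMS weights are always understood to be non-zero, densely defined and lower semi-continuous. A trace $\tau$ on $I$ induces a homomorphism $\tau_*\colon K_0(I)\to\R$. If it is $\alpha$-invariant it has a dual trace $\hat\tau$ on $\hat I=I\times_\alpha\R$.

\begin{definition}
A non-zero $\alpha$-invariant ideal $I$ of $A$ is {\em $\alpha$-compact} if it is not the closure of the union of an increasing sequence of strictly smaller $\alpha$-invariant ideals. We consider two conditions on $\alpha$.
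\begin{itemize}
\item[\rm(K)] Each $\alpha$-compact ideal has a KMS weight at every real inverse temperature $\beta\neq0$.
\item[\rm(T)] Each $\alpha$-compact ideal $I$ has an $\alpha$-invariant trace $\tau$ such that $\tau_*$ vanishes on the kernel of $K_0(I)\to K_0(A)$ and $\hat\tau_*$ vanishes on $K_0(\hat I)$.
\end{itemize}
\end{definition}

By Connes' formula \cite{Co}, the last requirement says that the rotation numbers $\tau(w^*\delta(w))$ vanish, where $\delta$ generates $\alpha$ and $w$ runs over smooth unitaries representing $K_1(I)$. Our main result is the following.

\begin{theo}\label{main}
Let $\alpha$ be a flow on a separable nuclear \cstar\ $A$. Suppose that all $\alpha$-invariant ideals of $A$, including $A$, satisfy the universal coefficient theorem $($UCT\/$)$. Then $\alpha$ is quasi-diagonal if and only if it satisfies {\rm(K)} and {\rm(T)}.
\end{theo}

The second condition often follows from the first. In particular the converse sought in \cite{K14} holds for simple nuclear \cstars\ with the UCT.

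\begin{cor}\label{simple}
In the situation of Theorem~$\ref{main}$ suppose that $K_0(I)\to K_0(A)$ is injective for all $\alpha$-compact $I$, as it is when $A$ is simple or AF. Then $\alpha$ is quasi-diagonal if and only if it satisfies {\rm(K)}.

In particular a flow on a simple unital separable nuclear \cstar\ with the UCT is quasi-diagonal if and only if it has a KMS state at every inverse temperature.
\end{cor}

Translations and rotations of commutative \cstars\ are treated by separate arguments in \cite[Examples 2.9, 2.10 and 2.13]{KR}. We can settle the commutative case completely.

\begin{cor}\label{comm}
Let $\R$ act continuously on a second countable locally compact Hausdorff space $X$. The induced flow on $C_0(X)$ is quasi-diagonal if and only if every non-empty open set of the form $\R\cdot K$, with $K$ compact, contains a fixed point.
\end{cor}

There is also a characterization which needs no UCT. Let $Y=C_0(\R)\times\Z$ be the crossed product by integer translations, and set
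$$
D=Y+C_0(-\infty,\infty]\subset M(Y).
$$
Let $\zeta$ be the flow on $D$ which translates functions and fixes the canonical unitary of $M(Y)$. With $\hal$ the dual flow on $\hat A$, define
$$
W(A)=(\hat A\otimes D)\times_{\hal\otimes\zeta}\R .
$$
This is an enlargement of Rieffel's Wiener--Hopf algebra \cite{Ri} of $\hal$.

\begin{theo}\label{noUCT}
A flow $\alpha$ on a separable nuclear \cstar\ $A$ is quasi-diagonal if and only if it satisfies {\rm(K)} and the \cstar\ $W(A)$ is quasi-diagonal.
\end{theo}

One cannot replace $W(A)$ by $A$ here, even if $A$ is of type I (Example~\ref{ex}). Nuclearity cannot be omitted from Theorem~\ref{main}, as the trivial flow on the reduced \cstar\ of a non-abelian free group shows. We have not removed the UCT from that theorem. It can be removed if every stably finite separable nuclear \cstar\ is quasi-diagonal (Remark~\ref{BK}), which is the question of Blackadar and Kirchberg \cite{BK}.

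For the trivial flow the last statement of Corollary~\ref{simple} is due to Tikuisis, White and Winter \cite{TWW}. We use their theorem in the stronger form proved by Schafhauser \cite{Sch}. The other main input is the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}. Pseudo-orbits were used to prove quasi-diagonality by Pimsner \cite{Pi}, and compact ideals appear as the obstruction to quasi-diagonality of traceless algebras in the work of Gabe \cite{Ga}.

The idea of the proof is as follows. A matrix approximation of $\alpha$, seen through a moving energy window, is a chain of approximate representations of $\hat A$ which begins and ends at zero. Conversely such chains give matrix approximations. Condition (K) provides an initial piece along which the dimension grows exponentially and a final piece along which it decays. KMS weights and the traces in (T) provide pieces of every prescribed growth rate. Each piece tolerates a small change of its rate, and one can always pass from a slower piece to a faster one. Since $\R$ is connected, the initial and final pieces can be joined.

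In Section 2 we prove that the conditions are necessary. Section 3 contains the results on approximate representations which involve no flow. In Section 4 we construct the chains, and in Section 5 we prove the above statements and give the example.

\section{Compact ideals and traces}

Throughout $A$ is separable. We refer to \cite{Ped} for crossed products and to \cite{Bl} for KK-theory, the Pimsner--Voiculescu sequence and permanence of the UCT.

Traces on a \cstar\ $J$ correspond to non-zero positive tracial functionals on the smallest dense algebraic ideal $\Ped(J)$ \cite[5.6]{Ped}. Every element of $K_0(J)$ has the form $[p]-[e]$ with $e$ a scalar projection and $p-e\in M_k(\Ped(J))$, and $\tau_*$ takes the value $\tau(p-e)$ on it. We write $\Ker\tau$ for the ideal $\{x:\tau(x^*x)=0\}$.

If $h\geq0$, then $(h-\eta)_+$ lies in every ideal whose distance from $h$ is less than $\eta$. Hence a non-zero invariant ideal $I$ is $\alpha$-compact if it is generated, as an invariant ideal, by $(h-\eta)_+$ for some $h\in I_+$ and $\eta>0$. The converse follows by taking $h$ strictly positive in $I$. We call an ideal {\em compact} if it is compact for the trivial flow. A compact ideal $J$ is invariant under every flow $\theta$, since the same observation gives $J\subset\theta_t(J)$ for small $|t|$.

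Let $\lambda$ be the canonical unitary flow in $M(\hat A)$. We normalize the dual flow by $\hal_s(\lambda_t)=e^{2\pi ist}\lambda_t$ and set $\sigma=\hal_1$. By Takai duality $I\mapsto\hat I$ is a lattice isomorphism from the $\alpha$-invariant ideals onto the $\hal$-invariant ideals.

We say that a trace $\tau$ on $\hat I$ has {\em exponent} $\gamma$ if $\tau\hal_s=e^{\gamma s}\tau$ for all $s$. KMS weights on $I$ at inverse temperature $\beta$ correspond bijectively to traces on $\hat I$ of exponent $c\beta$, where $c\neq0$ depends only on conventions; see \cite{VP} and \cite[Section 7.2]{Th}. For $\beta=0$ the correspondence is $\tau\mapsto\hat\tau$, where $\hat\tau(yy^*)=\int\tau(y(t)y(t)^*)\,dt$. Thus (K) says that $\hat I$ has traces of all non-zero exponents whenever $I$ is $\alpha$-compact.

Let $\U=M_{2^\infty}\otimes\K$, with its trace $\tr$, and fix an automorphism $\theta$ of $\U$ with $\tr\,\theta=\frac12\tr$. We shall use the algebras
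$$
E(A)=\hat A\times_\sigma\Z,\qquad
E_s(A)=(\hat A\otimes\U)\times_{\hal_s\otimes\theta}\Z\quad(s\neq0).
$$
In either case $u$ denotes the implementing unitary and $P$ the canonical conditional expectation. Each algebra carries two flows. One is the dual flow $R$, with $R_t(u)=e^{2\pi it}u$. The other is the extension of $\hal$ which fixes $u$ and $\U$.

\begin{lem}\label{ideals}
An ideal of $E(A)$ $($resp.\ $E_s(A))$ which is invariant under both flows equals $E(I)$ $($resp.\ $E_s(I))$ for an $\alpha$-invariant ideal $I$. Every compact ideal has this form with $I$ $\alpha$-compact.
\end{lem}
\begin{pf}
An $R$-invariant ideal is the crossed product of an ideal of $\hat A$ (resp.\ $\hat A\otimes\U$). Since $\U$ is simple and nuclear, it is determined by an ideal of $\hat A$. Invariance under the second flow makes this ideal $\hal$-invariant, so it is some $\hat I$. Compact ideals are invariant under both flows. The last statement follows because $I\mapsto E(I)$ and $I\mapsto E_s(I)$ are injective and preserve closures of increasing unions.
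\end{pf}

Let $\kappa\colon\hat A\to E(A)$ be the inclusion.

\begin{lem}\label{j}
There is an embedding $j\colon A\to E(A)$, natural for equivariant homomorphisms, with the following properties.
\begin{enumerate}
\item $j\alpha_t=\Ad\lambda_t\circ R_t\circ j$.
\item $\hat\tau Pj=\tau$ for every invariant trace $\tau$ on $A$.
\item $j_*+\kappa_*\colon K_0(A)\oplus K_0(\hat A)\to K_0(E(A))$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{pf}
Identify $u$ with the function $e^{2\pi ix}$ on $\R/\Z$. Then $E(A)=C(\R/\Z,A)\times\R$, where $t$ acts by $f\mapsto\alpha_t(f(\,\cdot-t))$. Choose a real continuous function $\xi$ on $\R$ with compact support in $(0,1)$ and $\int\xi^2=1$. Set
$$
j(a)(t,x)=\xi(x)\xi(x-t)\alpha_x(a),\qquad t\in\R,\ 0\leq x<1.
$$
The formulas for convolution and involution show that $j$ is an injective $^*$-homomorphism. The automorphism $\Ad\lambda_t\circ R_t$ applies $\alpha_t$ to the values of a function, which gives (1). For $a\geq0$ we have $Pj(a)=yy^*$ with $y(t)=\xi(t)\alpha_t(a^{1/2})$, which gives (2).

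Since $\sigma$ is homotopic to the identity, the Pimsner--Voiculescu sequence reduces to
$$
0\to K_0(\hat A)\stackrel{\kappa_*}{\to}K_0(E(A))\stackrel{\partial}{\to}K_1(\hat A)\to0.
$$
For (3) it suffices to show that $\partial j_*$ is, up to sign, the Thom isomorphism of \cite{Co}. This holds for $A=\C$, where $j(1)$ has rank one in $E(\C)\cong C(\T)\otimes\K$ and $\partial$ is bijective. The general case follows by Connes' uniqueness argument. Both maps are natural, so we may adjoin a unit and pass to matrices. Any projection is then equivalent to one, $p$, which is fixed by a cocycle perturbation of $\alpha$. The cocycle defines a flow on $M_2(A)$ which fixes $0\oplus p$. The upper corner embedding of $(A,\alpha)$ is equivariant and induces isomorphisms on both groups. The class $[p\oplus0]=[0\oplus p]$ comes from an equivariant homomorphism defined on $\C$, so the two maps agree on it.
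\end{pf}

\begin{lem}\label{limit}
Let a group $\Gamma$ act on \cstars\ $J\neq0$ and $D_n$, and let $\Phi\colon J\to\prod D_n/\bigoplus D_n$ be an equivariant embedding. Let $\tau_n$ be a faithful trace on $D_n$ with $\tau_ng=\chi(g)\tau_n$ for $g\in\Gamma$, where $\chi$ does not depend on $n$. Suppose that $J$ is generated, as a $\Gamma$-invariant ideal, by $(h-\eta)_+$ with $h\in J_+$ and $\eta>0$.

Then $J$ has a trace $\tau$ such that $\tau g=\chi(g)\tau$ and $\tau_*$ vanishes on the kernel of the induced map $K_0(J)\to\prod K_0(D_n)/\bigoplus K_0(D_n)$.
\end{lem}
\begin{pf}
For $y\in D_n$ let $r_n(y)$ be the value of the normal extension of $\tau_n$ at the support projection of $|y|$. Let $(h_n)$ be a positive lift of $\Phi(h)$. The numbers $d_n=r_n((h_n-\eta)_+)$ are finite, and they are non-zero for infinitely many $n$. Choose a free ultrafilter $\omega$ containing the set of these $n$.

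The bounded sequences $y=(y_n)$ with $\lim_\omega r_n(y_n)/d_n<\infty$ form a self-adjoint $\Gamma$-invariant algebraic ideal $L$. Since $|\tau_n(y_n)|\leq\|y_n\|r_n(y_n)$, the formula $\lim_\omega\tau_n(y_n)/d_n$ defines a positive tracial functional on the image $\dot L$ of $L$ in the quotient. The algebraic ideal $\Phi^{-1}(\dot L)$ is $\Gamma$-invariant and contains $(h-\eta)_+$. It is therefore dense and contains $\Ped(J)$. We obtain a positive tracial functional $\tau$ on $\Ped(J)$ with the required scaling property.

Let $f\geq0$ be continuous, zero near $0$ and one on $[\eta,\infty)$. Then $f(h)\in\Ped(J)$. If $y\in L$ is a positive lift of $\Phi(f(h))$, then $\|y_n-f(h_n)\|\to0$. Compressing by the support projection of $(h_n-\eta)_+$ gives $\tau_n(y_n)\geq d_n/2$ for large $n$. Hence $\tau\neq0$.

Finally let $[p]-[e]\in K_0(J)$ be as above, and let $y\in M_k(L)$ be a self-adjoint lift of $\Phi(p-e)$. For large $n$ let $p_n$ be the spectral projection of $e+y_n$ for $(1/2,\infty)$. The ranges of $y_n$ and $ey_n$ span a subspace which reduces $e$ and $y_n$, and $p_n=e$ on its complement. Thus $r_n(p_n-e)\leq2r_n(y_n)$, and $(p_n-e)$ is another lift in $M_k(L)$. Therefore
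$$
\tau_*([p]-[e])=\lim_\omega d_n^{-1}\tau_{n*}([p_n]-[e]),
$$
which proves the last assertion.
\end{pf}

\begin{prop}\label{nec}
A quasi-diagonal flow on a separable \cstar\ $A$ satisfies {\rm(K)} and {\rm(T)}. If $A$ is nuclear then $W(A)$ is quasi-diagonal.
\end{prop}
\begin{pf}
Let $\M$ be the subalgebra of $\prod M_{k_n}$ on which $\prod\alpha^{(n)}$ is continuous. By (\ref{qd}), $A$ embeds equivariantly into $\M/\bigoplus M_{k_n}$. Let $\Lambda(A)$ stand for one of $\hat A$, $E(A)$ and $W(A)$. The functor $\Lambda$ is exact and preserves injections. The map $\Lambda(\M)\to\prod\Lambda(M_{k_n})$ is injective, as one sees by inducing the faithful representation of $\M$ on $\bigoplus\C^{k_n}$. Hence there are embeddings
$$
\Lambda(A)\to\prod\Lambda(M_{k_n})\Big/\bigoplus\Lambda(M_{k_n}),
$$
compatible with $\kappa$ and with the flows considered above.

For a flow on $M_k$ the crossed product is $C_0(\R,M_k)$, and the dual flow is translation. This algebra has faithful traces of every exponent. If $I$ is $\alpha$-compact then $\hat I$ is $\hal$-compact, so Lemma~\ref{limit} gives (K).

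Now apply the lemma to $J=E(I)$, with its two flows, and to the traces $\widehat{\Tr}\,P$ on $E(M_{k_n})$. We obtain a trace $T$ which is invariant under both flows. Invariance under $R$ gives $T=TP$. Invariance under the other flow then gives $T=\hat\tau P$ for an invariant trace $\tau$ on $I$. Since $K_0(C_0(\R))=0$, the map $T_*$ vanishes on $\kappa_*K_0(\hat I)$. Since the embedding is defined on all of $E(A)$, it also vanishes on the kernel of $K_0(E(I))\to K_0(E(A))$. Lemma~\ref{j} now gives (T).

The natural representations of $D$ on $\ell^2(x+\Z)$, $x\in\R$, separate points. Their ranges consist of compact perturbations of diagonal operators. Hence $D$ is quasi-diagonal, and so is $W(M_k)\cong M_k\otimes D\otimes\K$. If $A$ is nuclear, so is $W(A)$, and its embedding has a contractive CP lift \cite{CE}. Thus $W(A)$ is quasi-diagonal by Voiculescu's criterion \cite{V91}.
\end{pf}

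\section{Approximate representations}

In this section $C$ is a separable nuclear \cstar. A {\em map} means a contractive CP map $\phi\colon C\to\B(\Hil_\phi)$ with $\Hil_\phi$ separable. It is {\em finite} if $\dim\Hil_\phi<\infty$. We write $N\phi$ for the direct sum of $N\leq\infty$ copies of $\phi$. For a compact set $\F\subset C$ put
\begin{gather*}
\Delta_\phi(x,y)=\phi(xy)-\phi(x)\phi(y),\qquad
\df_\F(\phi)=\max_{x,y\in\F}\|\Delta_\phi(x,y)\|,\\
d_\F(\phi,\psi)=\inf_U\max_{x\in\F}\|U(\phi(x)\oplus0)U^*-\psi(x)\oplus0\|.
\end{gather*}
Here the zeros act on infinite-dimensional spaces and $U$ is unitary. Then $d_\F$ is a pseudo-metric and
\begin{equation}\label{max}
d_\F\Big(\bigoplus\phi_k,\bigoplus\psi_k\Big)\leq\sup_kd_\F(\phi_k,\psi_k).
\end{equation}
We call $\phi$ {\em $(\F,\eps)$-multiplicative} if $\df_\F(\phi)<\eps$, and {\em $(\F,\eps)$-isometric} if $\|\phi(x)\|>\|x\|-\eps$ for $x\in\F$.

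For each ideal $J$ fix a representation $\pi_J$ of $C$ with kernel $J$, with infinite multiplicity and with infinite-dimensional null space. Write $\pi=\pi_{\{0\}}$. The following form of Voiculescu's theorem \cite{V76} is essentially known (compare \cite{D99}).

\begin{lem}\label{voi}
Let $(\phi_n)$ be an asymptotically multiplicative sequence of maps such that $\|\phi_n(x)\|\to\|x+J\|$ for all $x\in C$. Then $d_\F(\infty\phi_n,\pi_J)\to0$ for every compact $\F$.
\end{lem}
\begin{pf}
Composing with a contractive CP section of $C\to C/J$, we may assume $J=0$. Replace $\phi_n$ by $\infty(\phi_n\oplus0)$. Extend $\phi_n$ and $\pi$ unitally to the algebra $\tilde C$ obtained by adjoining a new unit. Fix a free ultrafilter $\omega$, and write $\approx$ for unitary equivalence up to errors tending to zero pointwise along $\omega$. It suffices to prove $\phi_n\approx\pi$.

A Stinespring dilation $\rho_n$ of $\phi_n$ satisfies $\rho_n\approx\phi_n\oplus\phi_n'$ for some maps $\phi_n'$. As $\phi_n\cong2\phi_n$, we have $\rho_n\approx\phi_n\oplus\rho_n$. Voiculescu's theorem gives $\pi\approx\rho_n\oplus\pi$, and hence $\pi\approx\phi_n\oplus\pi$.

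Let ${\mathcal S}$ be the class of unital CP maps on $\tilde C$ which are point-norm limits $\lim_\omega V_n^*\phi_n(\,\cdot\,)V_n$ with $V_n$ isometries. If $\pi\in{\mathcal S}$, multiplicativity shows that the ranges of the $V_n$ asymptotically reduce $\phi_n$. Then $\phi_n\approx\pi\oplus\phi_n''$ for some $\phi''_n$. Since $\pi\cong2\pi$ this gives $\phi_n\approx\phi_n\oplus\pi\approx\pi$.

The class ${\mathcal S}$ is closed under point-norm limits, multiples and compressions. By nuclearity it is therefore enough to show that it contains each unital CP map $\xi\colon\tilde C\to M_k$. Consider the states of $M_k(\tilde C)$ which are limits along $\omega$ of vector states of $\id\otimes\phi_n$. They form a weak$^*$ closed set, which is convex by infinite multiplicity. They attain the maximum of the spectrum of each self-adjoint element, because $(\phi_n)$ defines an embedding of $\tilde C$ into the ultraproduct. By the Hahn--Banach theorem they are all the states. Choose vectors $(\eta_{n1},\ldots,\eta_{nk})$ which give the state $[x_{lm}]\mapsto k^{-1}\sum\langle e_l,\xi(x_{lm})e_m\rangle$, and put $V_ne_l=\sqrt k\,\eta_{nl}$. Then $V_n^*\phi_n(\,\cdot\,)V_n\to\xi$ and $V_n^*V_n\to1$ along $\omega$, so $\xi\in{\mathcal S}$.
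\end{pf}

Let $(x_n)$ be dense in the unit ball of $C$. The ideals of $C$ form a compact metric space under
$$
\dist(J,J')=\sup_nn^{-1}\big|\,\|x_n+J\|-\|x_n+J'\|\,\big|,
$$
since pointwise limits of C$^*$-seminorms are C$^*$-seminorms. An increasing net converges to the closure of its union, and a decreasing net converges to its intersection. Moreover
\begin{equation}\label{cap}
\dist(J_1\cap J_2,J_1'\cap J_2')\leq\max_l\dist(J_l,J_l').
\end{equation}
By Lemma~\ref{voi} the assignment $J\mapsto\pi_J$ is continuous, hence uniformly continuous, for each $d_\F$.

We need a criterion for quasi-diagonality of the auxiliary algebras. The first step of its proof follows the extension argument of Spielberg \cite{Sp} and Brown and Dadarlat \cite{BD}. The second is a variant of Voiculescu's homotopy argument \cite{V91}.

\begin{prop}\label{alg}
Suppose that for every compact ideal $J$ of $C$ there is a trace $T$ on $J$ such that $T_*$ vanishes on the kernel of $K_0(J)\to K_0(C)$, and such that $C/J$ and $J/\Ker T$ satisfy the UCT. Then $C$ is quasi-diagonal.
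\end{prop}
\begin{pf}
{\em Step 1.} Let $J$ be compact and set $J'=\Ker T\neq J$. We construct asymptotically multiplicative maps $\chi_n$ such that $\|\chi_n(x)\|\to\|x+J'\|$ and $\chi_n(x)-\pi_J(x)$ is compact for all $x\in C$.

The algebra $J/J'$ is generated as an ideal by an element $(h-\eta)_+$. On the hereditary subalgebra generated by this element $T$ is bounded and faithful. By \cite[Theorem A]{Sch}, a separable nuclear \cstar\ with the UCT and a faithful tracial state has a trace-preserving embedding into a simple unital AF algebra with a unique trace. We map the latter unitally into the AF algebra $D_1$ whose ordered $K_0$-group is the rational span in $\R$ of the traces of its projections. By stable isomorphism \cite{LB} we obtain a homomorphism $\psi\colon J\to D_1\otimes\K$ with kernel $J'$ such that $\psi_*$ is a multiple of $T_*$.

The algebra $C$ acts on the Hilbert module $\overline{\psi(J)(D_1\otimes\K)}$. Kasparov's stabilization theorem \cite{Kas} thus gives a homomorphism $\bar\psi\colon C\to M(D_1\otimes\K)$. Its restriction to $J$ takes values in $D_1\otimes\K$, and has the same kernel and the same effect on K-theory as $\psi$. So $\bar\psi$ defines an extension of $C/J$ by $D_1\otimes\K$. The index map of this extension is the composite of $K_1(C/J)\to K_0(J)$ with $\psi_*$, which is zero. Since $K_1(D_1)=0$ and $K_0(D_1)$ is divisible, the UCT shows that the class of the extension is zero.

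The trivial extension $1\otimes\pi_J$ is absorbing, because $C/J$ is nuclear \cite{Kas}. Hence $\bar\psi\oplus(1\otimes\pi_J)$ is unitarily equivalent to a homomorphism $\chi$ with $\chi(x)-1\otimes\pi_J(x)\in D_1\otimes\K$ for all $x$. Its kernel is $J'$. Let $P_n$ be conditional expectations of $D_1$ onto an increasing sequence of unital finite-dimensional subalgebras with dense union. Then $\chi_n=(P_n\otimes\id)\chi$ converges pointwise in norm to $\chi$. Represent each of these subalgebras unitally and faithfully on a finite-dimensional space. As multiples of $\pi_J$ are equivalent to $\pi_J$, the $\chi_n$ are as required.

\smallskip
{\em Step 2.} Fix a finite set $\F\subset C$. For a map $\rho$ let $q(\rho)$ be the infimum of all $r$ such that $\rho$ is a point-strong limit of maps $\phi\colon C\to\K(\Hil_\rho)$ with $\df_\F(\phi)\leq r$. The condition $q\leq r$ is preserved by unitary equivalence, countable direct sums and point-strong limits. Let $\rho$ be a representation and $\rho'$ a map on the same space, and suppose that the essential norm of $\nu(x)=\rho'(x)-\rho(x)$ is at most $\delta$ for $x\in\F$. We claim that
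\begin{equation}\label{q}
q(\rho')\leq\max\{q(\rho),\ \df_\F(\rho')+\delta^2\}.
\end{equation}

Let $Q$ run through an approximate unit of $\K(\Hil_\rho)$ which is quasi-central for the ranges of $\rho$ and $\rho'$. For any map $\phi$ on this space put
$$
\phi^Q=Q^{1/2}\rho'(\,\cdot\,)Q^{1/2}+(1-Q)^{1/2}\phi(\,\cdot\,)(1-Q)^{1/2}.
$$
Then $\rho^Q=\rho+Q\nu+o(1)$ pointwise in norm, and so
$$
\Delta_{\rho^Q}(x,y)=Q\Delta_{\rho'}(x,y)+(Q-Q^2)\nu(x)\nu(y)+o(1).
$$
Thus $\limsup_Q\df_\F(\rho^Q)\leq\df_\F(\rho')+\delta^2$, while $\rho^Q\to\rho'$ point-strongly.

Now fix $Q$ and let compact-valued maps $\phi_l$ converge point-strongly, hence point-$^*$-strongly, to $\rho$. The maps $\phi_l^Q$ are compact-valued and converge point-strongly to $\rho^Q$. Also $\phi_l^Q-\phi_l$ converges pointwise in norm to the compact-valued map $\rho^Q-\rho$. It follows that
$$
\Delta_{\phi_l^Q}(x,y)=\Delta_{\phi_l}(x,y)+\Delta_{\rho^Q}(x,y)+o(1).
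$$
The first term on the right tends to zero $^*$-strongly and the second is compact. So the limit superior of the norm of the sum is at most the larger of $\limsup_l\|\Delta_{\phi_l}(x,y)\|$ and $\|\Delta_{\rho^Q}(x,y)\|$. Hence $q(\rho^Q)\leq\max\{q(\rho),\df_\F(\rho^Q)\}$, and (\ref{q}) follows.

\smallskip
{\em Step 3.} Let $\eps>0$ and $\calR=\{J:q(\pi_J)\leq\eps\}$. This set contains $C$. It is closed by the continuity of $J\mapsto\pi_J$, and open by this continuity and (\ref{q}). Since it is closed, Zorn's lemma gives a minimal element $J$. Suppose that $J\neq0$. Since $\calR$ is open, $J$ is not the limit of an increasing sequence of smaller ideals, so $J$ is compact. By (\ref{q}) with $\delta=0$, the maps of Step~1 satisfy $q(\chi_n)\leq\eps$ for large $n$. Lemma~\ref{voi} then gives $J'\in\calR$, contrary to minimality.

Thus $q(\pi)=0$. Hence there are compact-valued maps which are as nearly multiplicative and isometric on $\F$ as we wish. Compressing them to finite rank, we see that $C$ is quasi-diagonal by \cite{V91}.
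\end{pf}

We next single out the finite maps which can be absorbed by finite multiples of other maps.

\begin{definition}
A finite map $\phi$ is {\em $(\F,\eps)$-null} if there is a unitary $U\in1+\K(\Hil_\phi\oplus\Hil_\pi)$ such that
$$
\|U(\phi(x)\oplus\pi(x))U^*-0\oplus\pi(x)\|<\eps,\qquad x\in\F.
$$
\end{definition}

This property is unaffected by adding a zero summand. It is preserved by finite direct sums, since $\pi\cong2\pi$.

\begin{lem}\label{abs}
If $\phi$ is $(\F,\eps)$-null and $\psi$ is a finite map with $d_\F(\infty\psi,\pi)<\eps$, then $d_\F(\phi\oplus N\psi,N\psi)<3\eps$ for some $N\in\N$.
\end{lem}
\begin{pf}
Replace $\pi$ by $\infty\psi\oplus0$ on both sides of the defining inequality. We obtain a unitary in $1+\K$ which conjugates $\phi\oplus\infty\psi\oplus0$ to within less than $3\eps$ of $0\oplus\infty\psi\oplus0$ on $\F$. After a small perturbation it is the identity on all but $N$ copies of $\Hil_\psi$, and the remaining copies can be discarded.
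\end{pf}

There are two sources of null maps. The first is the familiar passage from homotopy to stable equivalence (compare \cite{D95}).

\begin{lem}\label{null}
Let $\F=\F^*$ be a compact subset of $C$.
\begin{enumerate}
\item If $0=\phi_0,\ldots,\phi_r$ are finite maps with $\df_\F(\phi_l)<\delta^2$ and $d_\F(\phi_l,\phi_{l+1})<\delta$, then $\phi_r$ is $(\F,3\delta)$-null.
\item Let $\iota\colon C\to C'$ be a homomorphism into a separable \cstar\ with $[\iota]=0$ in $KK(C,C')$. Let $(\vartheta_n)$ be asymptotically multiplicative finite maps on $C'$. Then, for any $\eps>0$, $\vartheta_n\iota$ is $(\F,\eps)$-null for large $n$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) After adding zeros and conjugating successively, the $\phi_l$ act on one finite-dimensional space and consecutive ones differ by less than $\delta$ on $\F$. Put $\Theta=\phi_0\oplus\cdots\oplus\phi_{r-1}$. A cyclic permutation of summands conjugates $\phi_r\oplus\Theta$ to within $\delta$ of $0\oplus\Theta$. The off-diagonal corners of a Stinespring dilation of $\Theta$ have norm less than $\delta$ on $\F$. By Voiculescu's theorem $\pi$ is therefore, up to unitary equivalence, within $\delta$ on $\F$ of a map $\Theta\oplus\Theta'$. Extend the permutation by the identity on $\Hil_{\Theta'}$.

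(2) We may adjoin a unit to $C'$ and assume that the $\vartheta_n$ are unital. The representation $1\otimes\pi\colon C\to M(C'\otimes\K)$ is absorbing \cite{Kas}. The stable uniqueness theorem \cite[Section 3]{DE} says that a Cuntz pair of class zero becomes asymptotically unitarily equivalent, by unitaries in $1+C'\otimes\K$, after adding an absorbing representation. So some unitary $U\in1+C'\otimes\K(\C\oplus\Hil_\pi)$ conjugates $\iota\oplus(1\otimes\pi)$ to within $\eps/2$ of $0\oplus(1\otimes\pi)$ on $\F$. Apply $\vartheta_n\otimes\id$, which is contractive and asymptotically multiplicative on $C'\otimes_{\min}\B(\C\oplus\Hil_\pi)$ and takes $1\otimes\pi$ to a multiple of $\pi$. For large $n$ the unitary part of $(\vartheta_n\otimes\id)(U)$ has the required property.
\end{pf}

\section{Chains}

In this section $A$ is separable and nuclear, and maps are defined on $\hat A$. We first show that chains from zero to zero give matrix approximations of the flow.

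\begin{lem}\label{glue}
Suppose that for each finite $\F\subset\hat A$ and $\eps>0$ there are $(\F,\eps)$-multiplicative finite maps $0=\phi_0,\phi_1,\ldots,\phi_N=0$, one of which is $(\F,\eps)$-isometric, such that $d_\F(\phi_k\sigma,\phi_{k+1})<\eps$ for all $k$. Then $\alpha$ is quasi-diagonal.
\end{lem}
\begin{pf}
After adding zeros and conjugating successively, the $\phi_k$ act on one finite-dimensional space $V$ and $\|\phi_k\sigma(x)-\phi_{k+1}(x)\|<\eps$ for $x\in\F$. Put $\phi_k=0$ for all other $k\in\Z$. On $\ell^2(\Z,V)$ let $\Phi=\bigoplus\phi_k$, $(U\xi)_k=\xi_{k+1}$ and $(Z_t\xi)_k=e^{-2\pi ikt}\xi_k$. Then $\|U\Phi(x)U^*-\Phi\sigma(x)\|<\eps$ on $\F$. Moreover $Z_t$ commutes with the range of $\Phi$, and $Z_tUZ_t^*=e^{2\pi it}U$.

Let $\F$ increase to a dense set and $\eps$ decrease to zero. The resulting sequence $(\Phi_n,U_n,Z^{(n)})$ defines a homomorphism
$$
\Theta\colon E(A)\to\prod\K\Big/\bigoplus\K,\qquad\Theta(xu^m)=(\Phi_n(x)U_n^m)_n .
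$$
Its kernel is $R$-invariant and meets $\hat A$ trivially, so $\Theta$ is injective. Take a contractive CP lift $(\Theta_n)$ and replace $\Theta_n$ by $\int_0^1\Ad Z^{(n)}_{-t}\circ\Theta_n\circ R_t\,dt$. This is still a lift, as one checks on the elements $xu^m$, and it is exactly equivariant. Compress to large finite-dimensional spectral subspaces of $Z^{(n)}$, and take finite direct sums over $n$ to obtain the norm condition. This gives (\ref{qd}) for the flow $R$ on $E(A)$.

Now $\lambda$ is an $R$-cocycle in $M(E(A))$. Quasi-diagonality is preserved under perturbation by multiplier cocycles \cite[Proposition 2.2]{KR} and under restriction to invariant subalgebras. Hence $\alpha$ is quasi-diagonal by Lemma~\ref{j}(1).
\end{pf}

The next lemma supplies the two ends of a chain. Its first part is the attractor argument from the theory of chain recurrence \cite{Con}, carried out in the space of ideals.

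\begin{lem}\label{ends}
Suppose that {\rm(K)} holds. For each compact $\G\subset\hat A$ and $\delta>0$ there are finite maps $0=\phi_0,\ldots,\phi_{n+1}$, all $(\G,\delta)$-multiplicative and $(\G,\delta)$-null, such that $\phi_n$ is $(\G,\delta)$-isometric and $d_\G(\phi_k\sigma,\phi_{k+1})<\delta$ for all $k$. The same holds with $\sigma^{-1}$ in place of $\sigma$.
\end{lem}
\begin{pf}
We treat $\sigma$; for $\sigma^{-1}$ replace $\hal_s$ by $\hal_{-s}$ throughout. Fix $\eps>0$. Let $\calR$ be the set of last terms of finite sequences of ideals $\hat A=J_0,\ldots,J_n$ with $\dist(\sigma^{-1}(J_k),J_{k+1})<\eps$. We claim that $0\in\calR$.

Such sequences can be lengthened by repeating the first term. So (\ref{cap}) shows that $\calR$ is closed under finite intersections, and $J=\bigcap\calR$ lies in its closure. Since $\sigma$ acts continuously on ideals, the open $\eps$-ball around $\sigma^{-1}(J)$ lies in $\calR$. This proves the claim if $J=0$.

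Otherwise let $h$ be strictly positive in $J$, put $b=(h-\eta)_+$, and let $L$ be the ideal generated by $b$. For small $\eta$ we have $\sigma^{-1}(L)\in\calR$, whence $\sigma(J)\subset L$. The $\hal$-invariant ideal $\hat I$ generated by $b$ then contains $h$, so $I$ is $\alpha$-compact. As $\sigma(h)\in L$, the element $\sigma(b)=(\sigma(h)-\eta)_+$ is a finite sum $\sum y_l^*by_l$. A trace $\tau$ of exponent $\gamma$ on $\hat I$ satisfies $0<\tau(b)<\infty$, and hence $e^\gamma\leq\sum\|y_l\|^2$. This contradicts (K) for large $\gamma$, and the claim is proved.

Note that $\pi_J\sigma$ has kernel $\sigma^{-1}(J)$. By the claim and the uniform continuity of $J\mapsto\pi_J$, there are representations $0=\rho_0,\ldots,\rho_n$ on one space, with $\rho_n$ faithful, such that all $\rho_k\sigma-\rho_{k+1}$ are as small as we wish on a prescribed compact set. Put $\rho_t=0$ for $t\leq0$ and
$$
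\rho_{k+r}=\big((1-r)\rho_k+r\rho_{k+1}\sigma^{-1}\big)\hal_r,\qquad0\leq r\leq1,\ 0\leq k<n.
$$
This is a point-norm continuous path of maps, and $\rho_{k+r}$ is close to the representation $\rho_k\hal_r$. Thus on any prescribed compact set we can make all $\rho_t$ nearly multiplicative and all $\rho_t\sigma-\rho_{t+1}$, $t\leq n-1$, small. The bounds do not depend on $n$.

Let $D_0$ be the separable \cstar\ generated by the ranges of the $\rho_t$. Define $\Lambda_k\colon\hat A\to C_0((0,n],D_0)$ by $\Lambda_k(x)(t)=\rho_{t+k-n}(x)$ for $0\leq k\leq n$. These maps are nearly multiplicative and $\Lambda_k\sigma$ is close to $\Lambda_{k+1}$. Moreover $\Lambda_0=0$ and $\Lambda_n$ is isometric. The cone $C_0((0,n],D_0)$ is quasi-diagonal \cite{V91}. Choose a finite map $\vartheta$ on it which is sufficiently multiplicative and isometric on the relevant compact set. Put $\phi_k=\vartheta\Lambda_k$ for $k\leq n$ and $\phi_{n+1}=\phi_n\sigma$.

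This gives all the assertions except nullity, for an arbitrary compact set and tolerance. We may assume $\G=\G^*$ and $\delta<1$. Apply the construction to $\bigcup_{|r|\leq1}\hal_r(\G)$ with tolerance $\delta^2/9$. Between $\phi_k$ and $\phi_{k+1}$ insert the maps $\phi_k\hal_r$, with $r$ in a fine partition of $[0,1]$. Then Lemma~\ref{null}(1) shows that each $\phi_k$ is $(\G,\delta)$-null.
\end{pf}

The middle part of a chain will come from embeddings of the following kind.

\begin{definition}
Let $s\neq0$ and $m\in\{1,2\}$. A {\em model of type $(s,m)$} is an embedding $\iota$ of $\hat A$ into a separable quasi-diagonal \cstar\ $C$ such that $[\iota]=0$ in $KK(\hat A,C)$, and such that $\iota\hal_s\oplus0$ and $m\iota\oplus0$ are approximately unitarily equivalent in a matrix algebra over $\tilde C$.
\end{definition}

The last condition holds if $\iota(\hat A)$ lies in an ideal which has multipliers $S_1,\ldots,S_m$ of norm at most one, with mutually orthogonal ranges, such that
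\begin{equation}\label{S}
S_l^*S_l\,\iota(x)=\iota(x),\qquad\iota\hal_s(x)=\sum_lS_l\,\iota(x)S_l^* .
\end{equation}
Indeed, let $e$ run through an approximate unit of $\hat A$. Then the standard unitary dilations of the contractive rows $(S_1\iota(e),\ldots,S_m\iota(e))$ implement the equivalence.

\begin{theo}\label{chain}
Suppose that {\rm(K)} holds, that there is a model of type $(1,1)$, and that there is a model of type $(s,2)$ for every $s\neq0$. Then $\alpha$ is quasi-diagonal.
\end{theo}
\begin{pf}
Fix a finite set $\F_0=\F_0^*\subset\hat A$ and $\eps>0$, and put $\F=\F_0\cup\sigma(\F_0)$. By Lemma~\ref{voi} there are a finite set $\G\supset\F$ and $0<\delta<\eps$ such that $d_\F(\infty\psi,\pi)<\eps$ whenever $\psi$ is $(\G,\delta)$-multiplicative and $(\G,\delta)$-isometric. Call a finite map {\em admissible} if it is $(\G,\delta)$-multiplicative and $(\F,\eps)$-null. Call it {\em large} if in addition it is $(\G,\delta)$-isometric. A finite direct sum of admissible maps is admissible, and it is large if one summand is.

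It is convenient to allow rational multiplicities. For formal finite sums $X,X'$ of finite maps with non-negative rational coefficients, define $d_\F(X,X')$ as the infimum of $d_\F(NX,NX')$ over the positive integers $N$ which clear all denominators. By (\ref{max}) these numbers do not increase when $N$ is replaced by a multiple. So we get a pseudo-metric which is invariant under positive rational scaling and satisfies (\ref{max}). If $\phi$ is admissible and $\psi$ is large, Lemma~\ref{abs} gives $c>0$ such that
\begin{equation}\label{small}
d_\F(\psi+a\phi,\psi)<3\eps\qquad\mbox{for all rational }0\leq a\leq c .
\end{equation}
Indeed one takes $c=1/N$ and writes $\psi+a\phi=(1-aN)\psi+a(N\psi+\phi)$.

A {\em chain with error $\eta$} is a sequence of formal sums $X_k$ of admissible maps such that $d_{\F_0}(X_k\sigma,X_{k+1})<\eta$. Write $X\leadsto X'$ if there is a finite chain with error $10\eps$ from $X$ to a positive multiple of $X'$. This relation is transitive and insensitive to scaling. A {\em ray of rate $\gamma$} is a chain $X_k=a_k\psi_k$, $k\geq0$, with error $4\eps$, where the $\psi_k$ belong to a finite set of large maps, $a_k>0$, and $k^{-1}\log a_k\to\gamma$.

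\smallskip
{\em Step 1. There are rays of every rate $\gamma\in\R$.} Choose a model $\iota\colon\hat A\to C$ of type $(s,m)$ with $\gamma=s^{-1}\log m$. Let $\vartheta_n$ be asymptotically multiplicative and isometric finite maps on $C$, and put $\psi^n=\vartheta_n\iota$. Then $d_{\F'}(\psi^n\hal_s,m\psi^n)\to0$ for every compact $\F'$. By iteration,
\begin{equation}\label{iter}
d_{\F'}(\psi^n\hal_{ls},m^l\psi^n)\to0\qquad\mbox{for every }l\in\Z.
\end{equation}
Write $k=l_ks+t_k$ with $l_k\in\Z$ and $0\leq t_k<|s|$. Choose numbers $t_k'$, taking finitely many values, such that $\|\hal_{t_k}(x)-\hal_{t'_k}(x)\|<\eps$ for $x\in\F$. Put $X_k=m^{l_k}\psi^n\hal_{t_k'}$.

We have $t_k+1=(l_{k+1}-l_k)s+t_{k+1}$, and $l_{k+1}-l_k$ takes only finitely many values. So (\ref{iter}), with $\F'=\bigcup_{0\leq t\leq|s|}\hal_t(\F)$, shows that $(X_k)$ has error $4\eps$ for large $n$. The finitely many maps $\psi^n\hal_{t_k'}$ are large for large $n$, by Lemma~\ref{null}(2). Since $l_k/k\to1/s$, this is a ray of rate $\gamma$.

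\smallskip
{\em Step 2. If $X$ and $X'$ are any two rays, then for each $k$ there is an $l$ with $X_k\leadsto X'_l$.} Let $X$ have rate $\gamma$. Apply (\ref{small}) with $\phi=\psi$ to the finitely many maps occurring in $X$. We obtain $c_X>0$ such that $(r^kX_k)$ is a chain with error $7\eps$ for all rational $r>0$ with $|\log r|<c_X$. Put $O_X=(\gamma-c_X,\gamma+c_X)$.

Suppose first that $O_X\cap O_{X'}\neq\emptyset$. Then we can rescale the two rays in this way to chains $a_l\psi_l$ and $a_l'\psi_l'$, with error $7\eps$, such that $a_l/a_l'\to0$. Consider the sequence
$$
a_k\psi_k,\quad a_{k+1}\psi_{k+1}+ba'_{k+1}\psi'_{k+1},\quad\ldots,\quad
a_{l-1}\psi_{l-1}+ba'_{l-1}\psi'_{l-1},\quad ba'_l\psi'_l .
$$
Choose the rational $b>0$ so small that $\psi_{k+1}$ absorbs the new summand by (\ref{small}). The first step then has error $10\eps$. The intermediate steps have error $7\eps$ by (\ref{max}). Only finitely many pairs $(\psi_l,\psi_l')$ occur, so for large $l$ the term $ba_l'\psi_l'$ absorbs $a_l\psi_l$ by (\ref{small}). The last step then has error $10\eps$. Thus $X_k\leadsto X_l'$.

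By Step 1 the open intervals $O_X$ cover $\R$. Since $\R$ is connected, any two of them are joined by a finite sequence of such intervals in which consecutive ones meet. The assertion follows by transitivity.

\smallskip
{\em Step 3. The ends.} Take $\phi_0,\ldots,\phi_{n+1}$ from Lemma~\ref{ends}. They are admissible and $\phi_n$ is large. Choose $N$ with $d_\F(N\phi_n+\phi_{n+1},N\phi_n)<3\eps$, and put
$$
\Phi_k=\sum_{l=0}^kN^{k-l}\phi_l,\qquad0\leq k\leq n+1.
$$
Since $\phi_0=0$, we have $\Phi_0=0$ and $d_\F(\Phi_k\sigma,\Phi_{k+1})<\eps$. So $\Phi=\Phi_n$ is large and $0\leadsto\Phi$. Since $\Phi_{n+1}=N\Phi+\phi_{n+1}$, we also have $d_\F(\Phi\sigma,N\Phi)<4\eps$. Hence $(N^k\Phi)$ is a ray.

The same construction for $\sigma^{-1}$ gives admissible maps $0=\Phi_0',\ldots,\Phi'_{n'}=\Phi'$, with $\Phi'$ large, and an integer $N'$ such that
$$
d_\F(\Phi_k'\sigma^{-1},\Phi'_{k+1})<\eps,\qquad d_\F(\Phi'\sigma^{-1},N'\Phi')<4\eps.
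$$
As $\sigma(\F_0)\subset\F$, these inequalities show that $\Phi'\leadsto0$ and that $(N'^{-k}\Phi')$ is a ray.

By Step 2 we conclude that $0\leadsto\Phi\leadsto\Phi'\leadsto0$. Multiply the resulting finite chain by a sufficiently divisible integer. We obtain a chain of actual admissible maps from zero to zero, with error $10\eps$ in the original pseudo-metric, one of whose terms is large. Lemma~\ref{glue} completes the proof.
\end{pf}

\section{The characterizations}

It remains to construct the models. For non-zero rates no UCT is needed.

\begin{lem}\label{models}
If $A$ is separable and nuclear and {\rm(K)} holds, then there is a model of type $(s,2)$ for every $s\neq0$.
\end{lem}
\begin{pf}
In $KK(\U,\U)\cong\Z[1/2]$ the element $1-[\theta]=1/2$ is invertible, and $\hal_s$ is homotopic to the identity. The Pimsner--Voiculescu sequence in KK-theory therefore shows that $E_s(A)$ is KK-equivalent to zero. The same applies to every invariant subquotient of $A$. All the resulting algebras satisfy the UCT and have trivial K-theory.

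By Lemma~\ref{ideals} a compact ideal of $E_s(A)$ is $E_s(I)$ with $I$ $\alpha$-compact. Choose a trace $\tau$ on $\hat I$ of exponent $s^{-1}\log2$. Then $\tau\otimes\tr$ is invariant under $\hal_s\otimes\theta$, so $T=(\tau\otimes\tr)P$ is a trace on $E_s(I)$. Its kernel is invariant under both flows and hence has the form $E_s(I')$. Proposition~\ref{alg} now shows that $E_s(A)$ is quasi-diagonal.

Fix a non-zero projection $p\in\U$ and put $\iota(x)=x\otimes p$. Choose $w_1,w_2\in\U$ with $w_l^*w_l=\theta(p)$ and $w_1w_1^*+w_2w_2^*=p$. Then $S_l=(1\otimes w_l)u$ satisfy (\ref{S}). In particular $[\iota]=[\iota\hal_s]=2[\iota]$, so $[\iota]=0$.
\end{pf}

\begin{pff}{Theorem~\ref{main}}
Necessity is Proposition~\ref{nec}. Assume (K) and (T). By Theorem~\ref{chain} and Lemma~\ref{models} we need only a model of type $(1,1)$. Every invariant subquotient $A'$ of $A$ satisfies the UCT, and so do $A'\times\R$ and $E(A')$.

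Let $Z=C_0(\N\times\R)\oplus C_0(\N\times\R^2)$. Both K-groups of $Z$ are free of countably infinite rank. By the UCT for $Z$ there is an extension
$$
0\to E(A)\otimes\K\to C\to Z\to0
$$
whose two boundary maps have ranges $\kappa_*K_0(\hat A)$ and $\kappa_*K_1(\hat A)$.

Let $J$ be a compact ideal of $C$. Its image in $Z$ is zero, since the spectrum of $Z$ has no non-empty compact open subset. So $J=E(I)\otimes\K$ with $I$ $\alpha$-compact. The kernel of $K_0(J)\to K_0(C)$ is the inverse image of $\kappa_*K_0(\hat A)$. By Lemma~\ref{j}(3) and naturality it equals
$$
j_*\big(\Ker(K_0(I)\to K_0(A))\big)+\kappa_*K_0(\hat I).
$$
Take $\tau$ as in (T) and put $T=\hat\tau P$. By Lemma~\ref{j}(2), $T_*$ vanishes on this group. By Lemma~\ref{ideals}, $\Ker T=E(I')$ for an invariant ideal $I'$. Both $E(I/I')$ and $C/J$ satisfy the UCT. Hence $C$ is quasi-diagonal by Proposition~\ref{alg}.

Let ${\mathcal Q}$ be the universal UHF algebra and define $\iota\colon\hat A\to C\otimes{\mathcal Q}$ by $\iota(x)=\kappa(x)\otimes e_{11}\otimes1$. This map is zero on K-theory, and the K-groups of its target are divisible. The UCT for $\hat A$ gives $[\iota]=0$. The multiplier $u$ of the ideal $E(A)\otimes\K\otimes{\mathcal Q}$ satisfies (\ref{S}) with $s=m=1$. So $\iota$ is the required model.
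\end{pff}

\begin{pff}{Theorem~\ref{noUCT}}
Again only a model of type $(1,1)$ has to be constructed. The algebra $W(A)$ contains $V=C_0(\R,\hat A)\times_{\hal\otimes\zeta}\R$. The substitution $f(x)\mapsto\hal_{-x}(f(x))$ identifies $V$ with $\hat A\otimes\K$. It carries the automorphism of $V$ induced by $\sigma$ to $\sigma\otimes\id$. Put $\iota(x)=x\otimes e_{11}\in W(A)$.

This map factors through $(\hat A\otimes C_0(-\infty,\infty])\times\R$. That algebra is a crossed product of a contractible algebra by $\R$, so it is KK-equivalent to zero by the Thom isomorphism in KK-theory \cite{FS}. Thus $[\iota]=0$.

The ideal $(\hat A\otimes Y)\times\R$ of $W(A)$ contains $V$. Among its multipliers are the canonical unitary flow $\mu$ and the canonical unitary $v$ of $M(Y)$, which implements $\zeta_1$ on $C_0(\R)$ and commutes with $\mu$. Then $\mu_1v^*$ implements $\sigma\otimes\id$ on $V$, so it satisfies (\ref{S}) with $s=m=1$.
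\end{pff}

\begin{pff}{Corollary~\ref{simple}}
We show that (K) implies (T). Let $I$ be $\alpha$-compact, and let $b=(h-\eta)_+$, with $h\in\hat I_+$, generate $\hat I$ as an invariant ideal. For $0<\gamma\leq1$ choose a trace $\tau_\gamma$ of exponent $\gamma$ on $\hat I$ with $\tau_\gamma(b)=1$. Since $\hal$ acts trivially on K-theory, $\tau_{\gamma*}=0$.

Every element of $\Ped(\hat I)$ is a finite sum $\sum y_l\hal_{s_l}(b)z_l$. Hence the $\tau_\gamma$ are pointwise bounded on $\Ped(\hat I)$. A cluster point as $\gamma\to0$ takes the value $1$ at $b$, has exponent zero and vanishes on $K_0(\hat I)$. It is $\hat\tau$ for an invariant trace $\tau$ on $I$. The other requirement in (T) is void by hypothesis.

If $A$ is simple and unital, the only $\alpha$-compact ideal is $A$, and densely defined weights on $A$ are bounded. The above argument also gives the KMS state at $\beta=0$. This proves the last statement.
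\end{pff}

\begin{pff}{Corollary~\ref{comm}}
The $\alpha$-compact ideals are the $C_0(O)$ with $O$ a non-empty open set of the stated form. Suppose that $x\in O$ is fixed. Evaluation at $x$ is a KMS state at every inverse temperature. It extends to a character of $C_0(X)$, and its dual trace factors through $C_0(\R)$, whose $K_0$-group is zero. So it satisfies both requirements in (T).

Conversely, a KMS weight on $C_0(O)$ at $\beta\neq0$ is a measure for which $\alpha_{-\beta t}$ induces the modular group of $L^\infty$. That group is trivial, so every point in the support of the measure is fixed. Now apply Theorem~\ref{main}.
\end{pff}

\begin{remark}\label{BK}
Condition {\rm(T)} implies that $W(A)$ is stably finite. Hence, by Theorem~$\ref{noUCT}$, a positive answer to the question of Blackadar and Kirchberg would remove the UCT from Theorem~$\ref{main}$.
\end{remark}

To see this, let $p\in W(A)\otimes\K$ be a projection of class zero; we must show that $p=0$. The ideal $(\hat A\otimes Y)\times\R$ is the crossed product of $V$ by $\Ad(\mu_1v^*)$, so it is $E(A)\otimes\K$. The quotient is $A\otimes\K$. If the image of $p$ in the quotient were non-zero, it would generate an $\alpha$-compact ideal violating (T). So $p$ lies in the ideal. The extension contains the Wiener--Hopf extension of $A\otimes\K$ by $V$, so the range of its index map lies in $\kappa_*K_0(\hat A)$. If $p\neq0$, it generates a compact ideal $E(I)\otimes\K$. The trace $T$ in the proof of Theorem~\ref{main} then vanishes at $p$, which is impossible.

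Finally we show that the two requirements in (T) have to be met by the same trace.

\begin{example}\label{ex}
There is a periodic flow on a unital quasi-diagonal \cstar\ of type I which satisfies {\rm(K)} but is not quasi-diagonal.
\end{example}

Let $\Dk$ be the closed unit disk and let $I_0$ consist of the functions in $C(\Dk,M_2)$ which are diagonal on the boundary. Let $S$ be the unilateral shift. Let $A\subset C(\Dk,M_2\otimes\B(\ell^2))$ be generated by $I=I_0\otimes\K$ and the constant function $S^2\oplus S^*$, and let $\alpha$ rotate the disk. Then $A/I\cong C(\T)$, and the kernel of $K_0(I)\to K_0(A)$ is generated by $g=2[e_{11}]-[e_{22}]$.

A trace $\tau$ on $I_0$ is given by a measure of mass $m$ on the open disk, integrated against $\Tr$, and by measures of masses $m_1,m_2$ on the circle, one for each diagonal entry. Thus
$$
\tau_*(g)=m+2m_1-m_2 .
$$
There is a faithful trace for which this vanishes. It satisfies the hypothesis of Proposition~\ref{alg} on every compact ideal contained in $I$. On any other compact ideal we can use a character of $A/I$. Hence $A$ is quasi-diagonal.

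Let $L$ be an $\alpha$-compact ideal, generated as an invariant ideal by $(h-\eta)_+$ with $h\in L_+$. The set of radii $|z|$ at which the fibre $L(z)$ is non-zero is open in $[0,1]$. It equals $\{|z|:\|h(z)\|\geq\eta\}$, which is closed. So $L(0)\neq0$. The flow on this fibre is trivial, and $L(0)$ is either elementary or has a character. It therefore has a trace, which gives KMS weights on $L$ at all inverse temperatures. Thus (K) holds. The dual of this trace vanishes on $K_0(\hat L)$, since the flow on the fibre is trivial.

On the other hand, consider the unitary
$$
w(z)=\begin{pmatrix}z&-\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&\bar z\end{pmatrix}\in I_0 .
$$
Since $\det w=1$, we have $\Tr(w^*\delta(w))=0$ at every point. So $|\tau(w^*\delta(w))|=|m_1-m_2|$ for an invariant trace $\tau$. If $\hat\tau_*=0$, Connes' formula \cite{Co} gives $m_1=m_2$, and then $\tau_*(g)=m+m_1>0$. Hence (T) fails for the $\alpha$-compact ideal $I$, and $\alpha$ is not quasi-diagonal.
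\hfill$\square$

\small
\begin{thebibliography}{99}

\bibitem{Bl} B. Blackadar, {\em K-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{BK} B. Blackadar, E. Kirchberg, Generalized inductive limits of finite-dimensional \cstars, Math. Ann. 307 (1997), 343--380.

\bibitem{LB} L.G. Brown, Stable isomorphism of hereditary subalgebras of \cstars, Pacific J. Math. 71 (1977), 335--348.

\bibitem{BD} N.P. Brown, M. Dadarlat, Extensions of quasidiagonal \cstars\ and K-theory, Adv. Stud. Pure Math. 38 (2004), 65--84.

\bibitem{CE} M.-D. Choi, E.G. Effros, The completely positive lifting problem for \cstars, Ann. of Math. 104 (1976), 585--609.

\bibitem{Con} C. Conley, {\em Isolated invariant sets and the Morse index}, CBMS 38, Amer. Math. Soc., 1978.

\bibitem{Co} A. Connes, An analogue of the Thom isomorphism for crossed products of a \cstar\ by an action of $\R$, Adv. Math. 39 (1981), 31--55.

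\bibitem{D95} M. Dadarlat, Approximately unitarily equivalent morphisms and inductive limit \cstars, K-Theory 9 (1995), 117--137.

\bibitem{D99} M. Dadarlat, On the approximation of quasidiagonal \cstars, J. Funct. Anal. 167 (1999), 69--78.

\bibitem{DE} M. Dadarlat, S. Eilers, Asymptotic unitary equivalence in KK-theory, K-Theory 23 (2001), 305--322.

\bibitem{FS} T. Fack, G. Skandalis, Connes' analogue of the Thom isomorphism for the Kasparov groups, Invent. Math. 64 (1981), 7--14.

\bibitem{Ga} J. Gabe, Traceless AF embeddings and unsuspended E-theory, Geom. Funct. Anal. 30 (2020), 323--333.

\bibitem{Kas} G.G. Kasparov, Hilbert C$^*$-modules: theorems of Stinespring and Voiculescu, J. Operator Theory 4 (1980), 133--150.

\bibitem{K12} A. Kishimoto, Quasi-diagonal flows II, Math. Scand. 111 (2012), 261--295.

\bibitem{K14} A. Kishimoto, Approximately inner flows, arXiv:1410.8213.

\bibitem{KR} A. Kishimoto, D.W. Robinson, Quasi-diagonal flows, J. Operator Theory 66 (2011), 353--384. Numbering follows arXiv:0812.4588.

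\bibitem{Ped} G.K. Pedersen, {\em \cstars\ and their automorphism groups}, Academic Press, 1979.

\bibitem{VP} N.V. Pedersen, On certain KMS weights on C$^*$-crossed products, Proc. London Math. Soc. 44 (1982), 445--472.

\bibitem{Pi} M. Pimsner, Embedding some transformation group \cstars\ into AF-algebras, Ergod. Th. \& Dynam. Sys. 3 (1983), 613--626.

\bibitem{Ri} M.A. Rieffel, Connes' analogue for crossed products of the Thom isomorphism, Contemp. Math. 10 (1982), 143--154.

\bibitem{Sch} C. Schafhauser, Subalgebras of simple AF-algebras, Ann. of Math. 192 (2020), 309--352.

\bibitem{Sp} J. Spielberg, Embedding \cstar\ extensions into AF algebras, J. Funct. Anal. 81 (1988), 325--344.

\bibitem{Th} K. Thomsen, {\em An introduction to KMS weights}, arXiv:2204.01125.

\bibitem{TWW} A. Tikuisis, S. White, W. Winter, Quasidiagonality of nuclear \cstars, Ann. of Math. 185 (2017), 229--284.

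\bibitem{V76} D. Voiculescu, A non-commutative Weyl--von Neumann theorem, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\bibitem{V91} D. Voiculescu, A note on quasi-diagonal \cstars\ and homotopy, Duke Math. J. 62 (1991), 267--271.

\end{thebibliography}
\end{document}
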